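\documentclass{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{The nonhomogeneous frog model on $\mathbb{Z}$ without monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the frog model on $\mathbb{Z}$ with independent numbers of sleeping frogs on the positive integers, where the leftward drift of a frog depends on its starting point. Rosenberg proved that if the numbers of frogs increase stochastically and the drifts decrease, then transience is equivalent to the divergence of a certain series. We remove both hypotheses: in every case, the model is transient if and only if that series diverges along an explicit subsequence. We also show that every such model is equivalent, up to a universal constant, to independent percolation on an explicit sequence of finite trees, which gives a second sharp test. As applications we obtain closed-form criteria for log-concave numbers of frogs in arbitrary order and for a critical family with increasing drifts, remove the concavity assumptions from two further theorems of Rosenberg, and treat frogs on both sides of the origin with drifts in either direction.
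\end{abstract}

\section{Introduction}

In the frog model, active particles (frogs) perform independent random walks on a graph and wake every sleeping frog they meet. Here the graph is $\mathbb{Z}$. One frog is active at the origin, and $X_j$ frogs sleep at each site $j\geq 1$, where the $X_j$ are independent and finite. An active frog that started at $j\geq0$ steps left with probability $p_j\in(\frac12,1)$ and right otherwise. The model is \emph{transient} if almost surely only finitely many frogs hit the origin, and \emph{non-transient} otherwise. Except in Section \ref{ss:line} we assume that $\sum_j\Prob(X_j\geq1)=\infty$, since otherwise there are only finitely many frogs. Put $X_0=1$, let $f_j$ be the generating function of $X_j$, and write
\[
p_j=\tfrac12+a_j,\qquad \rho_j=\frac{1-p_j}{p_j}=e^{-w_j},\qquad F_j(k)=f_j(1-\rho_j^k),\qquad u_n=\prod_{j=0}^{n-1}F_j(n-j).
\]

Three lines of earlier work lead to the question considered here. The first concerns i.i.d.\ numbers of frogs with a common drift. Gantert and Schmidt \cite{GS} settled this case when frogs occupy all of $\mathbb{Z}$. On the half-line the model is, as noted in \cite{BZ}, an instance of the firework process of Junior, Machado and Zuluaga \cite{JMZ}, and it is transient if and only if
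\begin{equation}\label{old}
\sum_{n=1}^\infty u_n=\infty .
\end{equation}
This renewal criterion goes back to Kesten; see \cite{GGJR}, and see \cite{Zerner} for its history.

The second concerns parameters that vary from site to site. Bertacchi, Machado and Zucca \cite{BMZ} gave sufficient conditions for each behavior when $X_j\equiv1$, and Bertacchi and Zucca \cite{BZ} showed that \eqref{old} is always necessary for transience. The closest result to ours is due to Rosenberg \cite[Theorem 1.1]{Ros}. It states that \eqref{old} is necessary and sufficient if $X_j$ is stochastically nondecreasing and $p_j$ is nonincreasing for $j\geq1$. We call this the \emph{monotone case}.

The third is potential theory. Kahane \cite{Kahane} characterized by a capacity the compact sets that are covered by uniformly placed random arcs, and Anttila and Myllyoja \cite{AM} recently extended this to centers with an arbitrary common law. Benjamini, Pemantle and Peres \cite{BPP} estimated the hitting probabilities of any Markov chain by a capacity. Their theorem can be applied to our model, but the resulting condition involves an optimization over all measures on $\mathbb{Z}^+$. We know of no earlier series test that is valid for general $X_j$ and $p_j$.

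\bigskip
\noindent{\bf Statement and discussion of results.} Our main theorem says that \eqref{old} becomes correct for every model once certain terms are deleted. For $1\leq m\leq n$ let
\[
q(m,n)=\prod_{j=0}^{m-1}F_j(n-j),\qquad r(m,n)=u_m\Big(\frac1{q(m,n)}-1\Big).
\]
Define a deterministic set $S\subset\mathbb{Z}^+$ by examining $n=1,2,\dots$ in turn and declaring that
\begin{equation}\label{sieve}
n\in S\iff\sum_{m\in S,\ m<n}r(m,n)\leq1 .
\end{equation}

\begin{theorem}\label{thm:main}
For arbitrary independent $X_j$ with $\sum_j\Prob(X_j\geq1)=\infty$ and arbitrary $p_j\in(\frac12,1)$, the model is transient if and only if
\begin{equation}\label{new}
\sum_{n\in S}\ \prod_{j=1}^{n-1}f_j\Big(1-\Big(\frac{1-p_j}{p_j}\Big)^{n-j}\Big)=\infty .
\end{equation}
\end{theorem}

Since $F_0(n)=1-\rho_0^n\in[u_1,1]$, condition \eqref{new} is the same as $\sum_{n\in S}u_n=\infty$.

The second test merges the terms of \eqref{old} instead of deleting them. For an integer interval $I=[x,y]$ write $q(I)=q(x,y)$. This quantity increases when $I$ is enlarged, and tends to $1$ as $y\to\infty$ with $x$ fixed. If $x<y$, let $s$ be the largest integer in $[x,y-1]$ with $q(x,s)\leq q(s,y)$, and split $I$ into $I'=[x,s]$ and $I''=[s+1,y]$. Define
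\begin{equation}\label{sigma}
\sigma(\{n\})=u_n,\qquad \sigma(I)=\sigma(I')+\sigma(I'')-\frac{\sigma(I')\sigma(I'')}{q(I)} .
\end{equation}
Finally let $b_1=1$, $b_{k+1}=\min\{n>b_k:q(b_k,n)\geq\frac12\}$ and $B_k=[b_k,b_{k+1}-1]$.

\begin{theorem}\label{thm:tree}
Under the hypotheses of Theorem \ref{thm:main}, the model is transient if and only if $\sum_k\sigma(B_k)=\infty$. Moreover, the probability that a site $N\geq1$ is never visited lies between $\frac1{14}\sigma([1,N])$ and $\sigma([1,N])$.
\end{theorem}

The number $\sigma(I)$ is a percolation probability on the binary tree obtained by splitting $I$ repeatedly. Both tests are given by finite recursions, and we do not obtain a closed form in general. Proposition \ref{prop:univ} indicates the obstacle. Percolation on an arbitrary sequence of finite trees can be encoded in a frog model, and the order of magnitude of $u_n$ does not determine transience.

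Section \ref{s:apps} gives closed forms for several natural classes. If the drifts are nonincreasing and the $X_j$ are log-concave (for instance Poisson or deterministic), with no ordering at all, then the model is transient if and only if $\sum_n\Prob(X_n\geq1)u_n=\infty$. An example with a phase transition at $\pi^2/48$ shows that \eqref{old} itself fails as a criterion if either monotonicity hypothesis is dropped. We then treat a critical family with increasing drifts, remove the concavity assumptions from \cite[Theorems 3.1 and 3.2]{Ros}, and extend Theorem \ref{thm:main} to frogs on all of $\mathbb{Z}$ with arbitrary $p_j\in(0,1)$. Throughout, $\asymp$ means that the ratio of the two sides stays between positive constants, which may depend on the model.

\section{Transience vs.\ non-transience without monotonicity}

\subsection{The uncovered set $U$}

Assign every frog its trajectory in advance, whether or not it is ever woken. Let $j+R_j$ be the rightmost point on the trajectories of the frogs from $j$, with $R_j=0$ if $X_j=0$. A single frog from $j$ reaches $j+k$ with probability $\rho_j^k$. Hence the $R_j$ are independent and finite, with $\Prob(R_j<k)=F_j(k)>0$ for $k\geq1$. As in \cite{Ros}, we study the sites that no trajectory reaches from the left:
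\[
U=\{n\geq1:\ j+R_j<n\text{ for all }0\leq j<n\}.
\]
Clearly $\Prob(n\in U)=u_n=q(n,n)$. For $m\leq n$,
\begin{equation}\label{two}
\Prob(m,n\in U)=u_m\prod_{j=m}^{n-1}F_j(n-j)=\frac{u_mu_n}{q(m,n)},\qquad
\Cov(\one_{m\in U},\one_{n\in U})=r(m,n)\,u_n .
\end{equation}

\begin{prop}\label{prop:red}
The probability that $U$ is infinite is $0$ or $1$, and it is $1$ exactly when the model is transient.
\end{prop}

\begin{proof}
Ignoring finitely many of the $R_j$ changes $U$ by a finite set, so Kolmogorov's zero-one law applies. By induction, a site $n\geq1$ is visited if and only if $U\cap[1,n]=\emptyset$. Almost surely there are infinitely many frogs and every woken frog hits the origin. So the model is transient if and only if $\Prob(U=\emptyset)=0$, which holds if $U$ is a.s.\ infinite.

Suppose that $U$ is a.s.\ finite, and define $U^\circ$ in the same way as $U$ but ignoring $j=0$. Then $U^\circ$ is a.s.\ finite, contains $1$, and is independent of $R_0$. Thus $\Prob(U=\emptyset)=\Prob(R_0\geq\max U^\circ)=\E[\rho_0^{\max U^\circ}]>0$.
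\end{proof}

The next proposition is the main tool. Its two halves adapt the second moment and stopping arguments that underlie capacity estimates such as those of \cite{BPP}. We condition on the last point of $U$ in an interval, so that the quantity $\Phi(n)$ below involves only sites up to $n$. This is what allows suitable weights to be chosen one at a time.

\begin{prop}\label{prop:weights}
Let $\theta_n\geq0$ for $n\geq1$, and put $\Phi(n)=\theta_n+\sum_{m<n}\theta_mr(m,n)$.
\begin{enumerate}
\item[(i)] If $\Phi$ is bounded on $\{n:\theta_n>0\}$ and $\sum_n\theta_nu_n=\infty$, then $U$ is a.s.\ infinite.
\item[(ii)] If $\liminf_n\Phi(n)>0$ and $\sum_n\theta_nu_n<\infty$, then $U$ is a.s.\ finite.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $Z_N=\sum_{n\leq N}\theta_n\one_{n\in U}$. By \eqref{two},
\[
\Var Z_N\leq2\sum_{n\leq N}\theta_nu_n\Phi(n)=O(\E Z_N).
\]
Since $\E Z_N\to\infty$, Chebyshev's inequality gives $\Prob(Z_N\leq\frac12\E Z_N)\to0$. The sequence $Z_N$ is nondecreasing, so it tends to infinity a.s.

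(ii) Choose $\delta>0$ with $\Phi(n)\geq2\delta$ for large $n$, and fix $L$. For each $m$ we have $r(m,n)\to0$ as $n\to\infty$. Hence there is $n_0>L$ such that
\begin{equation}\label{key}
\sum_{L<m\leq n}\frac{\theta_mu_m}{q(m,n)}\geq\delta\qquad\text{for all }n\geq n_0 .
\end{equation}
For $n_0\leq n\leq N$, let $E_n$ be the event that $n$ is the largest point of $U\cap[n_0,N]$. If $n\in U$, then no frog from the left of $n$ reaches $[n,\infty)$. Therefore $E_n$ is the intersection of $\{n\in U\}$ with an event determined by $R_n,\dots,R_{N-1}$. The events $\{m\in U\}$ with $m\leq n$ are determined by $R_0,\dots,R_{n-1}$, so
\[
\Prob(\{m\in U\}\cap E_n)=\Prob(m\in U\mid n\in U)\,\Prob(E_n)=\frac{u_m}{q(m,n)}\Prob(E_n)\qquad(m\leq n).
\]
Multiply by $\theta_m$ and sum over $L<m\leq n$ and $n_0\leq n\leq N$. As the $E_n$ are disjoint, \eqref{key} yields
\[
\delta\,\Prob(U\cap[n_0,N]\neq\emptyset)\leq\sum_{m>L}\theta_mu_m .
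\]
Letting $N\to\infty$ bounds $\delta\,\Prob(|U|=\infty)$ by the right side, which tends to $0$ as $L\to\infty$.
\end{proof}

\subsection{Proving Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\theta_n=\one_{n\in S}$. By \eqref{sieve} we have $1\leq\Phi(n)\leq2$ for $n\in S$, and $\Phi(n)>1$ for $n\notin S$. The conditions on $\Phi$ in both parts of Proposition \ref{prop:weights} therefore hold, and $U$ is a.s.\ infinite if and only if $\sum_{n\in S}u_n=\infty$. Now apply Proposition \ref{prop:red}.
\end{proof}

\subsection{Proving Theorem \ref{thm:tree}}

\begin{prop}\label{prop:tree}
Let $I\subset\mathbb{Z}^+$ be a finite interval. There is a random variable $Z_I\geq0$, vanishing when $U\cap I=\emptyset$, such that $\E Z_I=\sigma(I)$ and $\E Z_I^2\leq14\sigma(I)$. Furthermore,
\[
\tfrac1{14}\sigma(I)\leq\Prob(U\cap I\neq\emptyset)\leq\sigma(I).
\]
\end{prop}

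\noindent\emph{Remark.} Step (ii) below is one half of Lyons' estimate for percolation on trees \cite{Lyons}. Step (iv) is modeled on the comparison of Euclidean and dyadic energies by Pemantle and Peres \cite{PP}. Our kernel has no translation invariance, and the splitting rule makes up for this in step (iii).

\begin{proof}
Call $I$, and every interval obtained from it by repeated splitting, a \emph{cell}. Two cells are either nested or disjoint. Let $\langle m,n\rangle$ be the smallest cell containing $m$ and $n$, and set $q(n,m)=q(m,n)$.

\medskip\noindent
(i) \emph{The upper bound.} Let $h(J)=\Prob(U\cap J\neq\emptyset)$. We show by induction that $h(J)\leq\sigma(J)\leq q(J)$ for every cell $J$. For singletons all three are equal. For $J=[x,y]$ with $x<y$, let $Q$ be the event that $j+R_j<y$ for all $j<x$. It has probability $q(J)$ and contains $\{U\cap J\neq\emptyset\}$. Given $Q$, the $R_j$ are still independent, and the events $\{U\cap J'\neq\emptyset\}$ and $\{U\cap J''\neq\emptyset\}$ are decreasing in them. By Harris' inequality \cite{Harris} these events are positively correlated given $Q$, so
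\[
h(J)\leq h(J')+h(J'')-\frac{h(J')h(J'')}{q(J)} .
\]
On $[0,q(J)]^2$ the function $(\alpha,\beta)\mapsto\alpha+\beta-\alpha\beta/q(J)$ is nondecreasing in each variable and at most $q(J)$. Since $q(J'),q(J'')\leq q(J)$, the induction is complete.

\medskip\noindent
(ii) \emph{A measure of small energy on the tree.} Define a measure $\nu_J$ on each cell by
\[
\nu_{\{n\}}(n)=u_n,\qquad \nu_J=\nu_{J'}+\Big(1-\frac{\sigma(J')}{q(J)}\Big)\nu_{J''}.
\]
It is nonnegative by (i), and has total mass $\sigma(J)$ by \eqref{sigma}. We claim that
\[
\sum_{m\in J,\ m\leq n}\frac{\nu_J(m)}{q(\langle m,n\rangle)}=1\qquad\text{for all }n\in J.
\]
This is clear for singletons. For $n\in J'$ it is the induction hypothesis. For $n\in J''$, the points of $J'$ contribute $\sigma(J')/q(J)$, and those of $J''$ contribute $1-\sigma(J')/q(J)$ by induction. Writing $\nu=\nu_I$, we conclude that
\begin{equation}\label{treeenergy}
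\sum_{m,n\in I}\frac{\nu(m)\nu(n)}{q(\langle m,n\rangle)}\leq2\sigma(I).
\end{equation}

\medskip\noindent
(iii) \emph{Every interval $K\subset I$ is covered by at most four cells $J$ with $q(J)\leq q(K)$.} If a cell $J=[x,y]$ is split at $s$, then
\begin{equation}\label{balance}
q(J')\leq q(s,y),\qquad q(J'')\leq q(x,s+1).
\end{equation}
The first inequality holds by the choice of $s$. The second follows from the maximality of $s$ if $s+1<y$, and from $J''\subset J$ if $s+1=y$.

A singleton is itself a cell, so suppose that $|K|\geq2$, and let $J=[x,y]$ be the smallest cell containing $K$. Then $K$ contains $s$ and $s+1$. If $K$ shares an endpoint with some cell containing it, then it shares that endpoint with $J$, and so contains $[x,s+1]$ or $[s,y]$. In either case \eqref{balance} and the monotonicity of $q$ give $q(J'),q(J'')\leq q(K)$, so two cells suffice. In general we apply this to $K\cap J'$ and $K\cap J''$, which share an endpoint with $J'$ and $J''$ respectively.

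\medskip\noindent
(iv) \emph{Comparing energies.} Fix $t>0$, and list from left to right the maximal cells $J_1,J_2,\dots$ among those with $q(J)\leq t$. They are disjoint, and $q(\langle m,n\rangle)\leq t$ if and only if $m$ and $n$ lie in the same $J_i$. If $m\leq n$ and $q(m,n)\leq t$, then by (iii) the interval $[m,n]$ is covered by at most four of the $J_i$. Thus $m\in J_i$ and $n\in J_l$ with $|i-l|\leq3$. It follows that
\[
\sum_{q(m,n)\leq t}\nu(m)\nu(n)\leq\sum_{|i-l|\leq3}\nu(J_i)\nu(J_l)\leq7\sum_i\nu(J_i)^2=7\sum_{q(\langle m,n\rangle)\leq t}\nu(m)\nu(n).
\]
Integrating against $t^{-2}\,dt$ on $(0,\infty)$ and using \eqref{treeenergy} gives
\[
\sum_{m,n\in I}\frac{\nu(m)\nu(n)}{q(m,n)}\leq14\sigma(I).
\]
By \eqref{two}, the left side is the second moment of $Z_I=\sum_{n\in U\cap I}\nu(n)/u_n$, whose mean is $\sigma(I)$. Finally, $h(I)\geq(\E Z_I)^2/\E Z_I^2\geq\sigma(I)/14$.
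\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tree}]
The second assertion is Proposition \ref{prop:tree} with $I=[1,N]$. If $\sum_k\sigma(B_k)<\infty$, then $U$ is a.s.\ finite by the upper bound and the Borel--Cantelli lemma.

Suppose that the series diverges. If $m\in B_k$ and $n\in B_l$ with $l\geq k+2$, then $[m,n]\supset[b_{k+1},b_{k+2}]$, so $q(m,n)\geq\frac12$. By \eqref{two}, $\E[Z_{B_k}Z_{B_l}]\leq2\sigma(B_k)\sigma(B_l)$ for such $k$ and $l$. For adjacent blocks we use $2Z_{B_k}Z_{B_{k+1}}\leq Z_{B_k}^2+Z_{B_{k+1}}^2$. The sum $Z=\sum_{k=L}^NZ_{B_k}$ therefore satisfies
\[
\E Z^2\leq42\,\E Z+2(\E Z)^2 .
\]
Letting $N\to\infty$ in $\Prob(Z>0)\geq(\E Z)^2/\E Z^2$ shows that $U$ meets $[b_L,\infty)$ with probability at least $\frac12$, for every $L$. So $\Prob(|U|=\infty)\geq\frac12$, and Proposition \ref{prop:red} completes the proof.
\end{proof}

\noindent\emph{Remark 1.} The tests for $|U|=\infty$ used only that the $R_j$ are independent and finite, with $F_j(k)=\Prob(R_j<k)>0$. They therefore also characterize almost sure extinction of the heterogeneous firework process on $\mathbb{N}$ studied in \cite{BZ}, where $0<\Prob(R_j=0)<1$ and survival means that $U=\emptyset$. Indeed, if $\Prob(U\subset[1,L])>0$, then by Harris' inequality this event occurs together with $R_0,\dots,R_{L-1}\geq1$ with positive probability.

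\medskip
\noindent\emph{Remark 2.} Both theorems apply to all deterministic sequences $X_j$ with $\sum_jX_j=\infty$. By conditioning, they therefore also cover random pairs $(X_j,p_j)$ with any joint law for which this sum is a.s.\ infinite. Such a model is transient if and only if the series computed with $f_j(z)=z^{X_j}$ diverges almost surely.

\subsection{From trees back to frogs}

Let $T_1,T_2,\dots$ be finite rooted trees, each with at least one edge, and retain their edges independently with arbitrary positive probabilities. Label the leaves $2,3,\dots$, one tree after another and in depth-first order. Let $y_n$ be the probability that leaf $n$ is joined to its root, and let $\tau_k$ be the probability that some leaf of $T_k$ is.

\begin{prop}\label{prop:univ}
There is a frog model with $u_n\asymp y_n$ that is transient if and only if $\sum_k\tau_k=\infty$. Consequently, for every sequence $y_n\in(0,1]$ with $y_n\to0$ and $\sum_ny_n=\infty$, there are both transient and non-transient models with $u_n\asymp y_n$.
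\end{prop}

\begin{proof}
For $j\geq1$ let $R_j'$ be the largest $l$ such that $[j+1,j+l]$ is the set of leaves below some deleted edge, with $R'_j=0$ if there is none. These variables depend on disjoint finite sets of edges, so they are independent and $\Prob(R'_j=0)>0$. Leaf $n$ is joined to its root if and only if $j+R_j'<n$ for all $1\leq j<n$.

Choose integers $N_j\geq2^{j+1}/\Prob(R_j'=0)$, and put $\rho_j=N_j^{-2}$ and $X_j=N_j^{2R_j'+1}$, with $p_0$ arbitrary. Given $R_j'=l$, we have $R_j>l$ with probability at most $X_j\rho_j^{l+1}=1/N_j$, and $R_j<l$ with probability at most $\exp(-X_j\rho_j^l)=e^{-N_j}$. Hence
\[
\Prob(R_j\neq R_j')\leq2^{-j}\,\Prob(R_j'=0).
\]
It follows that $F_j(k)/\Prob(R_j'<k)$ is within $2^{-j}$ of $1$, so $u_n\asymp y_n$. It also follows that $U$ a.s.\ differs by a finite set from the set of leaves joined to their roots. The Borel--Cantelli lemmas now give the first assertion.

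For the second, trees consisting of single edges with probabilities $y_n$ give a transient model. Alternatively, divide $\{2,3,\dots\}$ into consecutive finite blocks with $y_n\leq2^{1-k}$ on the $k$th block. Let $T_k$ consist of one edge of probability $2^{1-k}$, to whose far end we attach an edge of probability $2^{k-1}y_n$ for each $n$ in that block. Then $\sum_k\tau_k<\infty$.
\end{proof}

\subsection{Recovering Rosenberg's result}\label{ss:ros}

We check that \eqref{new} reduces to \eqref{old} in the monotone case. There $F_j(k)$ is nonincreasing in $j\geq1$, so
\[
\frac{u_n}{q(m,n)}=\prod_{k=1}^{n-m}F_{n-k}(k)\leq\prod_{k=1}^{n-m}F_{n-m+1-k}(k)\leq\frac{u_{n-m+1}}{u_1}.
\]
Suppose that $\sum_{m\in S}u_m<\infty$, and choose $L$ with $\sum_{m\in S,\,m>L}u_m\leq u_1/4$. Inequality \eqref{key} holds with $\theta=\one_S$ and $\delta=\frac12$. Multiplying it by $u_n$ and summing gives
\[
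\frac12\sum_{n=n_0}^Nu_n\leq\sum_{m\in S,\ m>L}\frac{u_m}{u_1}\sum_{n=1}^Nu_n\leq\frac14\sum_{n=1}^Nu_n
\]
for every $N\geq n_0$. Hence $\sum_nu_n<\infty$. The converse is trivial.

\section{Applications}\label{s:apps}

We will twice use the classical asymptotic formula for Euler's product,
\begin{equation}\label{euler}
\prod_{k=1}^\infty(1-e^{-kw})\sim\sqrt{2\pi/w}\;e^{-\pi^2/(6w)}\qquad(w\downarrow0).
\end{equation}
Note also that $w_j\geq4a_j$ always, and that $w_j\leq5a_j$ and $w_j=4a_j+O(a_j^3)$ when $a_j\leq\frac14$.

\subsection{Sharp conditions for the log-concave case}

Call $X_j$ \emph{log-concave} if its support is an interval on which $\log\Prob(X_j=i)$ is concave in $i$. This includes all deterministic, Bernoulli, binomial, Poisson and geometric variables.

\begin{theorem}\label{thm:lc}
Fix $M,D\geq1$. Suppose that each $X_j$ either is log-concave or satisfies $\E X_j\leq M\Prob(X_j\geq1)$. Let $a_n^*=\min_{0\leq j\leq n}a_j$ and $A=\{n\geq1:a_n\leq Da_n^*\}$. Then
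\[
\sum_{n\in A}\Prob(X_n\geq1)u_n=\infty\ \Longrightarrow\ \text{the model is transient}\ \Longrightarrow\ \sum_{n\geq1}\Prob(X_n\geq1)u_n=\infty .
\]
In particular, if $\sup_{m\leq n}a_n/a_m<\infty$ (for example if $p_j$ is nonincreasing, or if $\inf_jp_j>\frac12$), then the model is transient if and only if $\sum_n\Prob(X_n\geq1)u_n=\infty$.
\end{theorem}

\begin{proof}
The series on the right is the expected number of occupied sites in $U$. If $n\in U$, then the first occupied site in $[n,\infty)$ also lies in $U$. So convergence of this series makes $U$ a.s.\ finite, which proves the second implication. For the first, put $\theta_n=\Prob(X_n\geq1)\one_{n\in A}$. Below, $c$ and $C$ denote positive constants depending only on $M$ and $D$.

\medskip\noindent
(i) \emph{The odds $o_j(k)=1/F_j(k)-1$ satisfy $o_j(k+t)\leq M\rho_j^to_j(k)$ for $t\geq0$.} We have $o_j(k)=\rho_j^kg_j(1-\rho_j^k)$, where
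\[
g_j(z)=\frac{1-f_j(z)}{(1-z)f_j(z)}=\frac{\sum_i\Prob(X_j>i)z^i}{\sum_i\Prob(X_j=i)z^i}.
\]
If $X_j$ is log-concave, then $\Prob(X_j>i)\Prob(X_j=l)\geq\Prob(X_j>l)\Prob(X_j=i)$ for $i<l$, and differentiation shows that $g_j$ is nonincreasing. In the other case the numerator on the right lies between $\Prob(X_j\geq1)$ and $M\Prob(X_j\geq1)$, while the denominator is nondecreasing. Either way $g_j(z')\leq Mg_j(z)$ for $0<z\leq z'<1$, as required.

\medskip\noindent
(ii) \emph{Windows.} Let $x_1=1$, $x_{i+1}=x_i+\lceil\log(2M)/(4a^*_{x_i})\rceil$ and $W_i=[x_i,x_{i+1}-1]$. By (i),
\begin{equation}\label{half}
o_j(x_{i+1}-j)\leq\tfrac12o_j(x_i-j)\qquad(j<x_i).
\end{equation}
We claim that
\begin{equation}\label{local}
\sum_{n\in W_i,\ n\geq m}\frac{\theta_nu_n}{q(m,n)}\leq C\quad(m\in W_i),\qquad\qquad
\sum_{m\in W_i}\frac{\theta_mu_m}{q(m,x_{i+2})}\leq C .
\end{equation}
Every summand is at most $1$. If $Da^*_{x_i}>\frac14$, then $|W_i|\leq C$ and the claim follows. Otherwise every $j\in A\cap W_i$ satisfies $w_j|W_i|\leq5Da^*_{x_i}|W_i|\leq C$, and so
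\[
1-F_j(x_{i+1}-j)\geq\theta_j\rho_j^{|W_i|}\geq c\,\theta_j\qquad(j\in W_i).
\]
For $m\leq n$ in $W_i$ this gives $u_n/q(m,n)\leq\prod_{m\leq j<n}(1-c\theta_j)$. Together with \eqref{half}, it also gives
\[
\frac{u_m}{q(m,x_{i+2})}\leq\prod_{x_i\leq j<m}\frac{F_j(x_{i+1}-j)}{F_j(x_{i+2}-j)}
\leq\prod_{x_i\leq j<m}\frac{1+F_j(x_{i+1}-j)}2\leq\prod_{x_i\leq j<m}\Big(1-\frac{c\theta_j}2\Big).
\]
With these bounds the two sums in \eqref{local} telescope, and are at most $1/c$ and $2/c$.

\medskip\noindent
(iii) \emph{The variance.} Let $Y_i=\sum_{n\in U\cap W_i}\theta_n$. By \eqref{two} and the first bound in \eqref{local}, $\E Y_i^2\leq C\,\E Y_i$. Next let $m\in W_i$ and $k\geq i+2$. Expanding $1/q(m,n)=\prod_{j<m}(1+o_j(n-j))$ and using \eqref{half} shows that $r(m,x_{k+1})\leq\frac12r(m,x_k)$. Since $r(m,n)$ is nonincreasing in $n$, the second bound in \eqref{local} gives $\sum_{m\in W_i}\theta_mr(m,n)\leq C2^{i-k}$ for $n\in W_k$. Thus
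\[
\Cov(Y_i,Y_k)\leq C2^{i-k}\,\E Y_k\qquad(k\geq i+2).
\]
Finally, $2\Cov(Y_i,Y_{i+1})\leq\E Y_i^2+\E Y_{i+1}^2$. The variance of $\sum_{i\leq N}Y_i$ is therefore at most a constant times its mean. If $\sum_n\theta_nu_n=\infty$, Chebyshev's inequality shows that $U$ is a.s.\ infinite.
\end{proof}

\noindent\emph{Example.} Let $X_j\equiv1$ and $\gamma>0$. Put $a_{k^2}=\gamma/(k\log k)$ for all large $k$, and $a_j=\frac14$ at all other sites. Then \emph{the model is transient if and only if $\gamma\geq\pi^2/48$, although \eqref{old} holds for all $\gamma\geq\pi^2/96$.}

To see this, note that the frogs with $a_j=\frac14$ change $u_n$ by a factor between $\prod_{k\geq1}(1-3^{-k})$ and $1$. If $\sum_ku_{k^2}=\infty$, then Theorem \ref{thm:lc} gives transience, because $A$ contains all large squares. If $\sum_ku_{k^2}<\infty$, it gives non-transience even after the sleeping frogs with $a_j=\frac14$ are removed.

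Now put $\beta=8\gamma/\log k$. For a large square $i^2=(k-t)^2$, the exponent $w_{i^2}(k^2-i^2)$ is at least $\beta t$, and it equals $\beta t(1+O(t/k))$ when $t\leq k/2$. Replacing these exponents by $\beta t$ changes $\log u_{k^2}$ by
\[
O(1)+O\Big(\frac1k\sum_{t\geq1}\frac{\beta t^2}{e^{\beta t}-1}\Big)=O(1).
\]
So \eqref{euler} gives $u_{k^2}\asymp\sqrt{\log k}\;k^{-\pi^2/(48\gamma)}$, and the threshold follows. On the other hand, for $k^2+k\leq n\leq(k+1)^2$ the term $u_n$ is at least a constant times $(1-e^{-4\gamma/\log k})u_{k^2}$. Hence $\sum_nu_n=\infty$ for $\gamma\geq\pi^2/96$.

Thus \eqref{old} does not imply transience when only the $X_j$ are monotone. After the removal described above, the drifts at the empty sites can be chosen so that $p_j$ is nonincreasing. So \eqref{old} does not imply transience when only the $p_j$ are monotone either.

\subsection{Sharp conditions for increasing drifts}

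For the heavy-tailed law in the next theorem, the critical constant drift is $w_j\equiv1$. We let the drifts increase towards this value, which is the direction not covered by \cite{Ros}.

\begin{theorem}\label{thm:heavy}
Let the $X_j$ be i.i.d.\ with $\Prob(X_1>x)=1/\log x+O(1/\log^2x)$, and let $w_j=1/(1+\epsilon_j)$ with $\epsilon_j>0$. Suppose that for large $j$ the sequence $\epsilon_j$ is nonincreasing and $\epsilon_j\log j$ is nondecreasing. Then $u_n\asymp n^{-1-\epsilon_n}$, and the model is transient if and only if
\[
\sum_{n=1}^\infty\frac{\epsilon_n}{n^{1+\epsilon_n}}=\infty .
\]
\end{theorem}

\noindent\emph{Remark.} If $\epsilon_n=\gamma\log\log\log n/\log n$ for large $n$, then the model is transient exactly when $\gamma\leq1$, while \eqref{old} holds for every $\gamma>0$.

\begin{proof}
We have $1-f_1(1-e^{-t})=\Prob(X_1\geq G)$, where $G$ is an independent geometric variable on $\{1,2,\dots\}$ with mean $e^t$. The variable $\log G-t$ has exponential tails, uniformly in $t$, so this probability is $1/t+O(1/t^2)$. The $w_j$ are bounded away from $0$ and $\infty$, and hence
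\[
-\log F_j(k)=\frac{1+\epsilon_j}k+O(k^{-2})\qquad\text{uniformly in }j,k\geq1 .
\]
For large $n$ and $n/2\leq j<n$ we have $0\leq\epsilon_j-\epsilon_n\leq\epsilon_n(\log n/\log j-1)=O((n-j)/n)$. Therefore $\sum_{j<n}|\epsilon_j-\epsilon_n|/(n-j)=O(1)$, and
\[
q(m,n)\asymp\Big(\frac{n-m+1}{n}\Big)^{1+\epsilon_n},\qquad u_n\asymp n^{-1-\epsilon_n}.
\]

We apply Proposition \ref{prop:weights} with $\theta_n=\epsilon_n$. For $m\leq n/2$ we have $u_m=O(1/m)$ and $-\log q(m,n)=O(m/n)$. So $r(m,n)=O(1/n)$, and these $m$ contribute $O(1)$ to $\Phi(n)$. For $n/2<m\leq n$, the assumptions on $\epsilon_j$ give $\epsilon_m\asymp\epsilon_n$ and $u_m\asymp u_n$. Since $\epsilon_n\log n$ is bounded away from $0$ for large $n$,
\[
\sum_{n/2<m\leq n}\frac{\epsilon_mu_m}{q(m,n)}\asymp\epsilon_n\sum_{k\leq n/2}k^{-1-\epsilon_n}\asymp1 .
\]
Thus $\Phi$ is bounded. Also, $\Phi(n)$ is at least the left side minus $\sum_{m>n/2}\epsilon_mu_m$. So $\liminf_n\Phi(n)>0$ whenever $\sum_m\epsilon_mu_m<\infty$, and both implications follow.
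\end{proof}

\subsection{Sharp conditions without concavity}

Parts (b) and (c) of the next theorem were proved in \cite[Theorems 3.1 and 3.2]{Ros} under the additional assumption that $1/a_j$, and in (c) also $\lambda_j$, is concave.

\begin{theorem}\label{thm:conc}
In the monotone case the following hold.
\begin{enumerate}
\item[(a)] The model is transient if and only if $\sum_nv_n=\infty$, where $v_n=\prod_{k=1}^nf_n(1-\rho_n^k)$.
\item[(b)] Let the $X_j$ be i.i.d.\ with finite mean and generating function $f$. Put $d=\min\{i:\Prob(X_1=i)>0\}$ and $\mathcal K=-\int_0^\infty\log f(1-e^{-x})\,dx$. The model is transient if and only if $\sum_na_n^{-d/2}e^{-\mathcal K/(4a_n)}=\infty$.
\item[(c)] If $X_j$ is Poisson with mean $\lambda_j$, the model is transient if and only if $\sum_ne^{-\lambda_n(\frac1{4a_n}-\frac12)}=\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $u_n=\prod_{k=1}^nF_{n-k}(k)$. Since $F_j(k)$ is nonincreasing in $j\geq1$, we have $u_{n+1}\geq u_1v_n$. Keeping only the factors with $k\leq n$ also gives $u_{2n}\leq v_n$ and $u_{2n+1}\leq v_n$. Part (a) now follows from Section \ref{ss:ros}.

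Let $V_n=\prod_{k\geq1}F_n(k)\leq v_n$. If $w_n\leq n^{-1/2}$, then $v_n\leq f_1(1-e^{-1})^{\lfloor\sqrt n\rfloor}$, which is summable. In comparing $\sum v_n$ with $\sum V_n$ we may therefore restrict to those $n$ with $w_n>n^{-1/2}$.

In case (b), such $n$ satisfy $1-V_n/v_n\leq\E[X_1]\sum_{k>n}e^{-k/\sqrt n}\to0$, so the two series converge together. Write $f(z)=z^dg(z)$, where $g(0)>0$. The function $\phi(x)=-\log g(1-e^{-x})$ is bounded, nonincreasing and integrable, so $\sum_{k\geq1}\phi(kw)=w^{-1}\int_0^\infty\phi+O(1)$. Since $\mathcal K=d\pi^2/6+\int_0^\infty\phi$, formula \eqref{euler} gives
\[
V_n\asymp w_n^{-d/2}e^{-\mathcal K/w_n}\asymp a_n^{-d/2}e^{-\mathcal K/(4a_n)} .
\]

In case (c), $V_n=e^{-\Lambda_n}$ and $v_n=e^{-\Lambda_n(1-\rho_n^n)}$, where $\Lambda_n=\lambda_n\rho_n/(1-\rho_n)=\lambda_n(\frac1{4a_n}-\frac12)$. If $w_n>n^{-1/2}$, then $\rho_n^n\leq e^{-\sqrt n}\leq\min(\frac1n,\frac12)$. Hence $v_n\leq eV_n$ when $\Lambda_n\leq n$, and $v_n\leq e^{-n/2}$ otherwise. Again the two series converge together.
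\end{proof}

\subsection{Sharp conditions on the whole line}\label{ss:line}

Finally, allow independent numbers $X_j$ of sleeping frogs at all $j\neq0$, and arbitrary $p_j\in(0,1)$. Let $\mathcal J=\{j\in\mathbb{Z}:\Prob(X_j\geq1)>0\}$, which contains $0$, and put
\[
H_\pm=\sum_{\pm j>0}\Big(1-f_j\big(1-\min(1,\rho_j^{-j})\big)\Big).
\]
Up to reflection of $\mathbb{Z}$, the following two cases are exhaustive. (For one frog on each positive site, all drifting to the right, a zero-one law was proved in \cite{BMZ}.)

\begin{theorem}\label{thm:line}
\begin{enumerate}
\item[(a)] If $p_j\leq\frac12\leq p_k$ for some $j,k\in\mathcal J$, possibly equal, then the model is transient if and only if $H_++H_-<\infty$.
\item[(b)] If $p_j>\frac12$ for all $j\in\mathcal J$, then the model is transient if and only if $H_-<\infty$ and, in addition, either $H_+<\infty$ or \eqref{new} holds.
\end{enumerate}
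\end{theorem}

\begin{proof}
The $j$th term of $H_\pm$ is the probability that some trajectory from $j$ hits the origin. By the Borel--Cantelli lemmas, the number of such trajectories from a given side is a.s.\ infinite if the corresponding series diverges, and a.s.\ finite otherwise.

In case (a), with positive probability $j$ and $k$ are occupied and the initial frog visits both. The frogs from $j$ then a.s.\ visit all of $[j,\infty)$, and those from $k$ visit all of $(-\infty,k]$. The visited set is an interval, so every frog is woken. This proves (a).

In case (b), the initial frog a.s.\ wakes every frog on the left, so $H_-=\infty$ implies non-transience. If both series converge, the model is transient. There remains the case $H_-<\infty$ and $H_+=\sum_{j\geq1}\Prob(X_j\geq1)=\infty$. Then the rightmost point $R^*$ on the trajectories from sites $j\leq0$ is a.s.\ finite, is at least $R_0$, and is independent of the set $U^\circ$ from the proof of Proposition \ref{prop:red}. Almost surely, infinitely many frogs hit the origin if and only if $U^\circ\subset[1,R^*]$. This event has positive probability exactly when $U$ is a.s.\ finite, which by Proposition \ref{prop:red} and Theorem \ref{thm:main} means that \eqref{new} fails.
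\end{proof}

\end{document}
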